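\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\colim}{colim}
\newcommand{\bbZ}{{\mathbb Z}}
\newcommand{\bbQ}{{\mathbb Q}}
\newcommand{\bbR}{{\mathbb R}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\bD}{{\mathbf D}}
\newcommand{\bE}{{\mathbf E}}
\newcommand{\bH}{{\mathbf H}}
\newcommand{\bT}{{\mathbf T}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{Smooth extensions of arbitrary cohomology theories}
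\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

This paper studies how far the axioms of smooth (or differential) cohomology determine a theory. Bunke, Kreck and Schick \cite{BKS} describe smooth integral cohomology by stratifolds. Their main theorem says that this gives a multiplicative smooth extension of $H\bbZ$, and the only one up to unique isomorphism. For a generalized cohomology theory $E$, corresponding statements are known if $E$ is rationally even. Uniqueness is due to Bunke and Schick \cite{BS}, for extensions with integration and under countability or finiteness assumptions, and the existence of products is due to Upmeier \cite{U}. The role of rational evenness is explicitly left open in \cite[Section 1]{BS}.

We show that additive uniqueness does not depend on it. On compact manifolds \emph{every} cohomology theory has exactly one smooth extension with integration, up to isomorphism. On all manifolds this holds for countable coefficients, and it can fail for coefficients of cardinality $\aleph_1$. The extension is unique up to unique isomorphism precisely if $E^*(pt)\otimes\bbR$ has no two consecutive non-zero degrees, whatever the size of the coefficients (Theorem \ref{main}). The flat theory of a smooth extension is always $E\bbR/\bbZ^{*-1}$ (Theorem \ref{flat}). For products some hypothesis is necessary. We prove existence and uniqueness under conditions weaker than rational evenness, and we give a theory with a continuum of multiplicative smooth extensions and a theory with none (Theorem \ref{ring}). The last section treats extensions without integration. We construct no new geometric cycles; the results apply to every model, geometric or not.

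\section{Axioms of smooth extensions}

Let $\cM$ be either the category of all smooth manifolds (second countable and of finite dimension) or the category of compact ones. Corners are allowed. Let $\cH$ be the homotopy category of countable finite-dimensional CW-complexes in the first case, and of finite CW-complexes in the second. By triangulations, regular neighborhoods and smooth approximation, homotopy invariant functors on $\cM$ are the same as functors on $\cH$.

We fix a spectrum $E$ and put $E^n:=\pi_{-n}E$ and $V:=E^*\otimes\bbR$. Let $\ch\colon E^*(X)\to H^*(X;V)$ be the canonical transformation. The elements of $\Omega^*(M;V)$ are locally finite sums of terms $\omega\otimes v$, and all gradings are by total degree.

Let $p\colon M\times S^1\to M$ be the projection and $dt$ the invariant form of volume one on $S^1$. We normalize integration of forms along $p$ by $\int (p^*\omega\wedge dt)=\omega$. The inclusion $\tau\colon S^1\to S^1_+\simeq S^0\vee S^1$ of the stable summand induces $\int\colon E^{*+1}(M\times S^1)\to E^*(M)$. Signs are chosen so that $\int$ commutes with $\ch$. If $E$ is a ring spectrum (always homotopy commutative) and $e\in\tilde E^1(S^1)$ is the suspension of the unit, then $\int(u\times e)=u$. The following notions are taken from \cite[Section 1]{BS}.

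\begin{definition}
A \emph{smooth extension} of $E$ is a contravariant functor $\hat E^*$ from $\cM$ to graded abelian groups with natural homomorphisms
$$R\colon \hat E^*(M)\to\Omega^*_{cl}(M;V),\qquad I\colon \hat E^*(M)\to E^*(M),$$
$$a\colon \Omega^{*-1}(M;V)/\im(d)\to\hat E^*(M),$$
such that $R\circ a=d$, the form $R(x)$ represents $\ch(I(x))$, and
$$E^{*-1}(M)\xrightarrow{\ch}\Omega^{*-1}(M;V)/\im(d)\xrightarrow{a}\hat E^*(M)\xrightarrow{I}E^*(M)\to0$$
is exact.
\begin{enumerate}
\item An \emph{integration} is a natural homomorphism $\int\colon\hat E^{*+1}(M\times S^1)\to\hat E^*(M)$ which commutes with $R$, $I$, $a$ and satisfies $\int p^*=0$.
\item For a ring spectrum $E$, the extension is \emph{multiplicative} if it takes values in graded commutative rings, $R$ and $I$ are ring maps, and $a(\omega)\cup x=a(\omega\wedge R(x))$.
\end{enumerate}
An \emph{isomorphism} is a natural additive isomorphism commuting with $R$, $I$, $a$, and with the integration or the product if these are part of the structure.
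\end{definition}

We use the following existence result of Hopkins and Singer \cite[Section 4]{HS}; see also \cite[Section 5]{BS} and \cite{B,BNV}. Every $E$ has a smooth extension with integration $\hat E_0$. Its \emph{flat theory} $\ker(R)$ is identified with $E\bbR/\bbZ^{*-1}$, compatibly with $\int$, in such a way that $a$ and $I$ become the maps of the Bockstein sequence.

In any smooth extension, $a$ identifies $\ker(R)\cap\ker(I)\subseteq \hat E^k(M)$ with
$$T^k(M):=H^{k-1}(M;V)/\ch(E^{k-1}(M)).$$

\begin{definition}
Put $\Gamma:=\{n\mid V^n\neq0\}$. We say that $E$ satisfies $(C_r)$ if
$$n_1+\dots+n_r-1\notin\Gamma\qquad\text{for all } n_1,\dots,n_r\in\Gamma .$$
\end{definition}

Thus $(C_1)$ says that $\Gamma$ contains no two consecutive integers. A rationally even theory satisfies every $(C_r)$. For a ring spectrum $\Gamma$ is empty or contains $0$, so that $(C_3)\Rightarrow(C_2)\Rightarrow(C_1)$.

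\section{Integration along the circle}

In \cite{BS} an integration is also required to change sign under the reflection $\nu$ of $S^1$. This turns out to be automatic. We omit identity factors from the notation for maps.

\begin{lemma}\label{fubini}
Every integration satisfies $\int\nu^*=-\int$. If $\kappa$ interchanges the factors of $S^1\times S^1$, then $\iint\kappa^*=-\iint$.
\end{lemma}

\begin{proof}
Let $z\in\hat E^*(M\times S^n)$ and let $g\colon (S^1)^n\to S^n$ be smooth. We first note that the $n$-fold integral of $g^*z$ depends only on the degree of $g$. Indeed, maps of equal degree are joined by a smooth homotopy $h$. By the homotopy formula \cite[(1)]{BS}, the two integrals differ by $\pm a$ of the integral of $h^*R(z)$ over $[0,1]\times(S^1)^n$. This vanishes because $h$ has rank at most $n$.

For the first assertion we may assume that $z\in\hat E^*(M\times S^1)$ vanishes on $M\times 1$. Let $\mu$ be the multiplication of $S^1$ and put $w:=\mu^*z-pr_1^*z-pr_2^*z$. This class vanishes on $M\times S^1\times1$ and on $M\times 1\times S^1$. Hence $w=a(\omega)$ on $M\times U$, where $U$ is a regular neighborhood of $S^1\vee S^1$. Choose $f,g\colon S^1\to S^1$ of degrees $1$ and $-1$, with $f=1$ on the lower and $g=1$ on the upper half circle. Integrating $(f,g)^*\omega$ over the two halves gives
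$$\int(f,g)^*w=\int w|_{M\times S^1\times 1}-\int w|_{M\times1\times S^1}=0.$$
Since $(f,g)^*w=(fg)^*z-f^*z-g^*z$ and $fg$ has degree zero, we get $\int z+\int\nu^*z=0$.

For the second assertion it now suffices to show $\iint\varrho^*=\iint$ for the orientation preserving map $\varrho:=\kappa\circ(\mathrm{id}\times\nu)$. This holds on the image of $a$. Both sides vanish on classes pulled back along one of the two projections to $M\times S^1$. Modulo these classes, every class is pulled back along a map $S^1\times S^1\to S^2$ of degree one, and then the first paragraph applies.
\end{proof}

\begin{lemma}\label{multint}
Let $\hat E$ be multiplicative. Choose $\hat e\in\hat E^1(S^1)$ with $I(\hat e)=e$, $R(\hat e)=dt$ and $\hat e|_1=0$. Then
$$\int\bigl(p^*x_0+x_1\times\hat e+a(\rho)\bigr):=x_1+a\Bigl(\int\rho\Bigr)$$
defines an integration with $\int(x\times y)=x\times\int y$. If $V^{-1}=0$, then $\hat e$ is unique.
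\end{lemma}

\begin{proof}
We obtain $\hat e$ from any lift of $e$ by adding a class $a(\omega)$ and a class pulled back from the point. It is unique up to $\tilde T^1(S^1)$, which is a quotient of $V^{-1}$. Every class on $M\times S^1$ has the displayed form. If $p^*x_0+x_1\times\hat e+a(\rho)=0$, then $I(x_0)$ and $I(x_1)$ vanish, so $x_i=a(\omega_i)$. The form $p^*\omega_0+\omega_1\times dt+\rho$ then represents a class in $\im(\ch)$. So does its integral $\omega_1+\int\rho$, and hence $x_1+a(\int\rho)=0$. Thus $\int$ is well defined. Its properties are read off from the formula.
\end{proof}

\section{Smooth extensions via functors on spectra}\label{secdiff}

We define the \emph{difference} of two smooth extensions $\hat E$ and $\hat E'$ by
$$D^k(M):=\frac{\{(x,x')\in\hat E^k(M)\times\hat E'^k(M)\mid Ix=I'x',\ Rx=R'x'\}}{\{(a\omega,a'\omega)\mid\omega\in\Omega^{k-1}(M;V)\}}.$$
The axioms give a natural exact sequence
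\begin{equation}\label{diff}
0\to T^k\to D^k\xrightarrow{\pi}E^k\to0,
\end{equation}
with maps $t\mapsto[0,a't]$ and $[x,x']\mapsto Ix$. By the five lemma $D^k$ is homotopy invariant, so it is a functor on $\cH$.

Given $\delta\in D^k(M)$ and $x$ with $Ix=\pi(\delta)$, there is exactly one $x'$ with $\delta=[x,x']$, since $\ker a=\ker a'$. Therefore the formula
$$s(Ix)=[x,\Phi x]$$
is a bijection between isomorphisms $\Phi\colon\hat E\to\hat E'$ and natural additive sections $s$ of $\pi$. In the same way, natural additive sections over $N^k:=\ker(\ch)\subseteq E^k$ correspond to isomorphisms of the flat theories which commute with $a$ and $I$. Integrations on $\hat E$ and $\hat E'$ induce one on $D$, and $\Phi$ commutes with $\int$ if and only if $s$ does.

Let $\cS$ be the full subcategory of the stable homotopy category on the spectra equivalent to some $\Sigma^{-k}X$ with $X\in\cH$ pointed. By the Freudenthal theorem,
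\begin{equation}\label{SW}
[\Sigma^{-k}X,\Sigma^{-l}Y]=\colim_n[X\wedge S^{n-k},Y\wedge S^{n-l}].
\end{equation}
The category $\cS$ consists of the spectra with countably many cells in a bounded range of dimensions or, in the compact case, of the finite spectra. Let $\cA$ be the abelian category of additive contravariant functors from $\cS$ to abelian groups. It contains
$$\bE(X):=E^0(X),\qquad \bH(X):=H^{-1}(X;V)=\prod_n\Hom(\pi_{-n}X,V^{n-1}),$$
$$\bT(X):=\bH(X)/\ch(E^{-1}(X)).$$

\begin{proposition}\label{class}
Two smooth extensions with integration determine an exact sequence $0\to\bT\to\bD\to\bE\to0$ in $\cA$, whose splittings correspond to the isomorphisms between them. Comparison with $\hat E_0$ is a bijection from the isomorphism classes of smooth extensions with integration to $\Ext^1_\cA(\bE,\bT)$.
\end{proposition}

\begin{proof}
For pointed $X$ put $\tilde D^k(X):=\ker(D^k(X)\to D^k(pt))$. The reduced version of (\ref{diff}) is a direct summand of (\ref{diff}), hence exact. Let $q\colon X\times S^1\to X\wedge S^1$ be the quotient map. Then
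$$\int\circ\, q^*\colon\tilde D^{k+1}(X\wedge S^1)\to\tilde D^k(X)$$
is natural and induces the desuspension isomorphisms on $\tilde T$ and $\tilde E$. It is therefore an isomorphism. By (\ref{SW}), $\bD(\Sigma^{-k}X):=\tilde D^k(X)$ defines a functor on $\cS$ which is an extension of $\bE$ by $\bT$.

We apply the five lemma three more times. The functor $\bD$ takes finite sums to products, so it is additive. We have $\bD(\Sigma^{-k}M_+)=D^k(M)$. Finally,
$$D^{k+1}(M\times S^1)=p^*D^{k+1}(M)\oplus q^*\tilde D^{k+1}(M_+\wedge S^1),$$
and $\int$ agrees with $\tau^*$ on both summands. So the splittings of $\bD$ are exactly the natural additive sections of (\ref{diff}) which commute with $\int$.

Conversely, given an extension $\bD$ in $\cA$, we form the Baer sum
$$\hat E^k_\bD(M):=\frac{\{(x,\delta)\in\hat E_0^k(M)\times\bD(\Sigma^{-k}M_+)\mid Ix=\pi(\delta)\}}{\{(at,-t)\mid t\in T^k(M)\}}.$$
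Let $R$ and $I$ act on $x$, and put $a(\omega):=[a\omega,0]$ and $\int[x,\delta]:=[\int x,\tau^*\delta]$. This is a smooth extension with integration. The map $\delta\mapsto[x,[x,\delta]]$, where $x$ is any lift of $\pi(\delta)$, identifies $\bD$ with the difference of $\hat E_0$ and $\hat E_\bD$. If $\bD$ is the difference of $\hat E_0$ and $\hat E'$, then $[x,[x,x']]\mapsto x'$ identifies $\hat E_\bD$ with $\hat E'$. So the two constructions are mutually inverse.
\end{proof}

\section{Rigid classes}

The method of \cite{BS}, parts of which are credited there to Wiethaup, is to pull classes back from manifolds which approximate a classifying space. We use a variant in which the approximation depends on the class. This avoids any countability assumption.

\begin{lemma}\label{rigid}
Let $\pi\colon P\to F$ be a natural map of contravariant set-valued functors on some category. Let a functor $T$ to abelian groups act naturally on $P$, so that all fibers of $\pi$ are non-empty torsors. Assume that whenever $f_1^*w_1=f_2^*w_2$ in $F$, there are $g_1,g_2$ and $w$ with $g_1f_1=g_2f_2$ and $w_i=g_i^*w$.

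Call $u\in F(X)$ \emph{rigid} if $u=f^*w$ for some $f\colon X\to Y$ with $T(f)=0$. Then $s(u):=f^*\delta$, where $\delta\in\pi^{-1}(w)$, depends only on $u$. It defines a natural section of $\pi$ over the rigid elements.
\end{lemma}

\begin{proof}
Take two choices $(f_i,w_i,\delta_i)$, then $g_i$ and $w$ as in the assumption, and $\delta\in\pi^{-1}(w)$. The elements $\delta_i$ and $g_i^*\delta$ lie in the same fiber, and $T(f_i)=0$. Hence $f_i^*\delta_i=(g_if_i)^*\delta$, which is independent of $i$. For naturality with respect to $h\colon X'\to X$, compute $s(h^*u)$ using $fh$.
\end{proof}

We will use two immediate consequences. A natural section which is defined on $w$ must take the value $s(u)$ on $u$. And if $\pi$ is a homomorphism of groups and $u_1,u_2$ are pulled back along the same $f$ with $T(f)=0$, then $s(u_1+u_2)=s(u_1)+s(u_2)$. The assumption on $F$ holds for $\bE$ on $\cS$, and for $\tilde E^k$ on connected pointed complexes, by the Mayer--Vietoris sequence of a homotopy pushout.

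\begin{lemma}\label{kill}
Let $X\in\cS$ and $J\subseteq\bbZ$. Suppose that $u_1,u_2\colon X\to E$ induce zero on $\pi_n\otimes\bbQ$ for all $n\in J$. Then both factor through one map $X\to X'$ in $\cS$ such that $\pi_n(X')\otimes\bbQ=0$ for all $n\in J$.
\end{lemma}

\begin{proof}
For each $n\in J$ choose maps $S^n\to X$ which form a basis of $\pi_n(X)\otimes\bbQ=H_n(X;\bbQ)$. After passing to multiples, their composites with $u_1$ and $u_2$ vanish. The wedge of all these spheres belongs to $\cS$. Take for $X'$ the cofiber of its map to $X$.
\end{proof}

Call $X\in\cS$ \emph{adapted} if $\pi_{-n}(X)\otimes\bbQ=0$ for $n\notin\Gamma$. By Lemma \ref{kill}, any two classes in $\bE(X)$ are pulled back along one map to an adapted spectrum. The K\"unneth formula shows that
\begin{equation}\label{adapted}
\bT(X_1\wedge\dots\wedge X_r)=0\quad\text{if $(C_r)$ holds and all $X_i$ are adapted.}
\end{equation}

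\begin{lemma}\label{vanish}
Assume $(C_r)$. Let
$$c\colon E^{k_1}(X_1)\times\dots\times E^{k_r}(X_r)\to T^{k_1+\dots+k_r}(X_1\times\dots\times X_r)$$
be defined for all $k_i\in\bbZ$ and $X_i\in\cH$. Suppose that in each variable $c$ is natural, additive, and commutes with $\int$ up to sign. Then $c=0$.
\end{lemma}

\begin{proof}
By adding disjoint base points we reduce to reduced classes $u_i$ on pointed complexes. For such classes $c(u_1,\dots,u_r)$ restricts to zero when any factor is replaced by its base point. So it lies in the direct summand $\tilde T(X_1\wedge\dots\wedge X_r)$. Since $c$ commutes with $\int\circ\,q^*$ up to sign, we may suspend the $u_i$ as often as we like. By Lemma \ref{kill} and (\ref{SW}), they are then pulled back along maps of pointed complexes $X_i\to X_i'$ with $\Sigma^{-k_i}X_i'$ adapted. Now use (\ref{adapted}) and naturality.
\end{proof}

Without an integration we cannot suspend, and we use the following substitute.

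\begin{lemma}\label{unstable}
Let $g\colon X\to W$ be a pointed map of connected CW-complexes with $X\in\cH$. Then $g$ factors up to pointed homotopy through a map $f\colon X\to Y$, with $Y\in\cH$ connected, such that $f^*$ and $g^*$ have the same image in $H^*(X;V)$. In particular, $\tilde T^k(f)=0$ if $\tilde H^{k-1}(W;V)=0$.
\end{lemma}

\begin{proof}
Make $g$ cellular. Its image lies in a connected subcomplex which belongs to $\cH$. For each element of a basis of the kernel of $g_*$ on rational homology, add a finite connected pointed subcomplex of dimension at most $\dim X+1$ in which its image bounds. The union $Y$ belongs to $\cH$, and $f_*$ and $g_*$ have the same kernel on rational homology. Dualizing gives the assertion.
\end{proof}

\begin{remark}\label{connected}
The functors $T^k$, $E^k$, $N^k$, and hence $D^k$, take disjoint unions to products. For connected $X$ the splitting $D^k(X)=D^k(pt)\oplus\tilde D^k(X)$ is independent of the base point. Moreover, every map of connected pointed complexes is homotopic to a pointed map. So a natural additive section of (\ref{diff}) over $E^k$, or over $N^k$, consists of two independent pieces: an additive section for the point, and a natural additive section of the reduced functors on connected pointed complexes. The first piece always exists, because $T^k(pt)$ is divisible.
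\end{remark}

\section{Uniqueness of smooth extensions with integration}

We can now prove the main result.

\begin{theorem}\label{main}
Let $E$ be any spectrum.
\begin{enumerate}
\item\label{m1} Any two smooth extensions of $E$ with integration are isomorphic in each of the following cases:
\begin{enumerate}
\item $\cM$ is the category of compact manifolds;
\item all groups $E^n$ are countable;
\item $E$ satisfies $(C_1)$.
\end{enumerate}
\item\label{m2} The smooth extension with integration is unique up to unique isomorphism if and only if $E$ satisfies $(C_1)$.
\item\label{m3} There are torsion-free abelian groups $A$ and $B$ of cardinality at most $\aleph_1$ such that $HA\vee\Sigma HB$ has non-isomorphic smooth extensions with integration on the category of all manifolds.
\end{enumerate}
\end{theorem}

For comparison, \cite[Theorem 3.10]{BS} requires that $E$ is rationally even with countable coefficients. On compact manifolds it requires that the odd coefficient groups vanish and the even ones are finitely generated. Among the theories added here are the algebraic $K$-theory of number rings, $p$-adic $K$-theory, and real $K$-theory on compact manifolds.

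\begin{proof}[Proof of \ref{m1} and \ref{m2}]
Assume first $(C_1)$. By Lemma \ref{kill} and (\ref{adapted}), any two elements of $\bE(X)$ are pulled back along one map $X\to X'$ with $\bT(X')=0$. By Lemma \ref{rigid}, every extension of $\bE$ by $\bT$ has exactly one splitting. With Proposition \ref{class} this proves case (c) and one direction of \ref{m2}.

For $F\in\cA$ and an abelian group $G$, evaluation on the identity of $S^n$ gives
\begin{equation}\label{yoneda}
\Hom_\cA\bigl(F,\Hom(\pi_n(-),G)\bigr)\cong\Hom(F(S^n),G).
\end{equation}
The inverse sends $\lambda$ to the transformation $x\mapsto(g\mapsto\lambda(g^*x))$. If $G$ is divisible, the right hand side is exact in $F$. So $\bH$ is a product of injective objects of $\cA$, and hence is injective. With $\mathbf L:=\ker(\bH\to\bT)$ we obtain an exact sequence
$$0=\Ext^1_\cA(\bE,\bH)\to\Ext^1_\cA(\bE,\bT)\to\Ext^2_\cA(\bE,\mathbf L).$$
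For (a) and (b) it thus suffices to show that $\bE$ has projective dimension at most one.

In case (a) this is a known theorem, see Christensen and Strickland \cite{CS} and Neeman \cite{N}: for every spectrum $E$, the functor $[-,E]$ has projective dimension at most one among the additive contravariant functors on finite spectra. (Spanier--Whitehead duality translates between this form and the one for homology theories.)

In case (b), the cover of $E$ with homotopy in degrees $\ge-i$ has a countable CW-model with cells of dimension $\ge -i$. Its $i$-skeleton $Y_i$ belongs to $\cS$. Cellular approximation gives maps $Y_i\to Y_{i+1}$ over $E$. For each $X\in\cS$ the map $[X,Y_i]\to[X,E]$ is bijective for large $i$. Hence $\bE=\colim_i[-,Y_i]$, and
$$0\to\bigoplus_i[-,Y_i]\xrightarrow{1-\mathrm{shift}}\bigoplus_i[-,Y_i]\to\bE\to0$$
is a projective resolution. This finishes the proof of \ref{m1}.

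Finally suppose that $n$ and $n-1$ belong to $\Gamma$. Choose $u\in E^n$ of infinite order and $v\in V^{n-1}$ outside the image of $E^{n-1}$. There is a homomorphism $E^n\to V^{n-1}$ sending $u$ to $v$. By (\ref{yoneda}) it defines a map $\phi\colon\bE\to\bH\to\bT$ which is non-zero on $S^{-n}$. Then $x\mapsto x+a(\phi(Ix))$ is a non-trivial automorphism of any smooth extension with integration.
\end{proof}

The counterexample rests on the fact that the $\aleph_1$-pure global dimension of $\bbZ$ exceeds one. For this phenomenon see Bazzoni and \v S\v tov\'\i\v cek \cite{BSt} and Braun and G\"obel \cite{BG}, and for its relation to representability see \cite{MR}. We prove the instance that we need.

\begin{proof}[Proof of \ref{m3}]
Fix a prime $\ell$. Choose a strictly increasing chain, indexed by $\alpha<\omega_1$, of countable $\bbQ$-subspaces of $\bbQ_\ell$ containing $1$. Their intersections $A_\alpha$ with $\bbZ_\ell$ are again strictly increasing, and each $A_\alpha/\bbZ$ is $\ell$-divisible. Put
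$$A:=\bigcup_{\alpha<\omega_1} A_\alpha,\qquad P:=\bigoplus_{\alpha<\omega_1} A_\alpha,\qquad P_\gamma:=\bigoplus_{\alpha<\gamma}A_\alpha .$$
Let $K$ be the kernel of the summation map $P\to A$. Put $K_\gamma:=K\cap P_\gamma$ and $Q:=\bigoplus_{\gamma<\omega_1}K_\gamma$. Let $B$ be the kernel of the summation map $\epsilon\colon Q\to K$. Every homomorphism from a countable group to $A$ lifts to $P$, and every homomorphism from a countable group to $K$ lifts to $Q$.

We claim that $\epsilon$ has no section. Suppose that $\sigma$ is one. Since all $K_\gamma$ are countable, a closing-off argument gives a limit ordinal $0<\lambda<\omega_1$ with $\sigma(K_\lambda)\subseteq\bigoplus_{\gamma<\lambda}K_\gamma$. Composing $\sigma$ with the projection to this sum and with $\epsilon$ gives a retraction $K\to K_\lambda$. There is also a map $P_\lambda\to K$ which is the identity on $K_\lambda$: subtract from an element the sum of its components, placed in the summand $A_\lambda$. So $K_\lambda$ is a retract of $P_\lambda$. Consequently $P_\lambda\to A':=\bigcup_{\alpha<\lambda}A_\alpha$ has a section, with components $s_\alpha\colon A'\to A_\alpha$. For all but finitely many $\alpha$ we have $s_\alpha(1)=0$. These $s_\alpha$ vanish, since they map the $\ell$-divisible group $A'/\bbZ$ into $\bbZ_\ell$. Therefore $A'\subseteq A_\alpha$ for some $\alpha<\lambda$. This contradiction proves the claim.

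Put $B_\bbR:=B\otimes\bbR$ and extend the inclusion of $B$ to a homomorphism $r\colon Q\to B_\bbR$. It induces $\bar r\colon K\to B_\bbR/B$. For a countable abelian group $G$, let
$$L(G):=\Hom(G,B_\bbR)/\Hom(G,B)\subseteq\Hom(G,B_\bbR/B).$$
By the lifting properties, $0\to\Hom(G,K)\to\Hom(G,P)\to\Hom(G,A)\to0$ is exact, and composition with $\bar r$ maps $\Hom(G,K)$ into $L(G)$. The pushout is a natural extension
\begin{equation}\label{exotic}
0\to L(G)\to C(G)\to\Hom(G,A)\to0.
\end{equation}
It has no natural splitting. Otherwise composition with $\bar r$ would extend to a natural homomorphism $\Hom(G,P)\to L(G)$. By naturality for maps $\bbZ\to G$, this is composition with some $\theta\colon P\to B_\bbR/B$ extending $\bar r$. Taking $G=A_\alpha$ shows that $\theta$ lifts to $B_\bbR$ on every summand of $P$. So it has a lift $\tilde\theta\colon P\to B_\bbR$. Then $r-\tilde\theta\epsilon$ is a retraction of $Q$ onto $B$, contrary to the claim.

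Now let $E:=HA\vee\Sigma HB$. By the universal coefficient theorem, the summand of $\bT(X)$ belonging to $\Sigma HB$ is $L(H_0X)$. Put $G=H_0X$ in (\ref{exotic}), pull back along $\bE(X)\to H^0(X;A)\to\Hom(H_0X,A)$, and push forward to $\bT(X)$. This gives an extension of $\bE$ by $\bT$. A splitting would give a natural lift $H^0(X;A)\to C(H_0X)$. The Moore spectrum $X$ of a countable group $G$ lies in $\cS$ and has $H^0(X;A)=\Hom(G,A)$, and every homomorphism of such groups is induced by a map of Moore spectra. We would thus obtain a natural splitting of (\ref{exotic}). Hence $\Ext^1_\cA(\bE,\bT)\neq0$, and Proposition \ref{class} applies.
\end{proof}

The flat theory is identified for $H\bbZ$ in \cite{BKS}, and in \cite{BS} for extensions with integration under restrictions on the coefficients. No hypothesis is needed.

\begin{theorem}\label{flat}
For every smooth extension $\hat E$ of any spectrum $E$ there is a natural isomorphism $\ker(R)\cong E\bbR/\bbZ^{*-1}$ under which $a$ and $I$ become the maps of the Bockstein sequence. If $\hat E$ has an integration, then exactly one such isomorphism commutes with it.
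\end{theorem}

\begin{proof}
We compare $\hat E$ with $\hat E_0$ and have to split (\ref{diff}) over $N^k$. By Remark \ref{connected} it suffices to consider reduced classes on connected $X$. A class in $\tilde N^k(X)$ vanishes in the cohomology theory $E\wedge H\bbQ$, since this embeds into $H^*(-;V)$. So it comes from the fiber of $E\to E\wedge H\bbQ$. Let $W$ be the base component of the $k$-th infinite loop space of this fiber. Its homotopy groups are torsion, so it is rationally acyclic. By Lemma \ref{unstable} for $W\times W$, any two classes in $\tilde N^k(X)$ are pulled back along one map $f$ with $\tilde T^k(f)=0$. Lemma \ref{rigid} gives the section.

In the presence of an integration we have to split $\bD$ over $\mathbf N:=\ker(\ch)\subseteq\bE$. By Lemma \ref{kill} with $J=\bbZ$, any two elements of $\mathbf N(X)$ are pulled back along one map to a rationally trivial $X'$. There $\bT(X')=0$ and $\mathbf N(X')=\bE(X')$. So Lemma \ref{rigid} gives exactly one splitting.
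\end{proof}

\begin{remark}
In the character diagram of Simons and Sullivan \cite{SS1} an identification of the flat theory is part of the data. They asked in \cite{SS2} whether this diagram determines smooth $K$-theory, and Hu \cite{Hu} proved that it does in even degree. For related work see \cite{St} and the homological approach of \cite{Ma}. By Theorem \ref{flat}, a smooth extension with integration has exactly one character diagram compatible with $\int$, and isomorphisms preserve it. So Theorem \ref{main} holds verbatim for character diagrams with integration.
\end{remark}

\section{Ring structures on smooth extensions}

For a finite complex $Z$ let $E_Z$ be the function spectrum $F(Z_+,H\bbZ)$. It is an $E_\infty$-ring spectrum with finitely generated coefficients, and $E_Z^*(M)=H^*(M\times Z;\bbZ)$.

\begin{theorem}\label{ring}
Let $E$ be a homotopy commutative ring spectrum.
\begin{enumerate}
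\item\label{r1} If $E$ satisfies $(C_2)$, then there is exactly one isomorphism between any two multiplicative smooth extensions of $E$.
\item\label{r2} If $E$ satisfies $(C_3)$, then it has a multiplicative smooth extension.
\item\label{r3} For $Z=S^4\vee S^7$, the theory $E_Z$ satisfies $(C_1)$ and has a continuum of pairwise non-isomorphic multiplicative smooth extensions.
\item\label{r4} Let $Z$ be the pull-back of the unit tangent bundle of $S^4$ along a map $S^2\times S^2\to S^4$ of degree one. Then $E_Z$ satisfies $(C_2)$ and has no multiplicative smooth extension.
\end{enumerate}
\end{theorem}

For rationally even $E$, part \ref{r2} is the theorem of Upmeier \cite{U}, and part \ref{r1} is proved in \cite{BS} under the restrictions on the coefficients recalled above. A new example is the algebraic $K$-theory of $\bbZ$. By Borel's computation $\Gamma=\{0,-5,-9,-13,\dots\}$, and reduction modulo $4$ shows that $(C_3)$ holds. The rest of this section contains the proof of Theorem \ref{ring}.

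\begin{proof}[Proof of \ref{r1}]
Condition $(C_2)$ implies $(C_1)$ and $V^{-1}=0$. By Lemma \ref{multint} both extensions have a canonical integration, which every multiplicative isomorphism preserves. By Theorem \ref{main} there is exactly one additive isomorphism $\Phi$ preserving it. The defect $\Phi(x\times y)-\Phi x\times\Phi y$ is killed by $R$ and $I$. It is natural and biadditive, and it vanishes if $x$ or $y$ lies in $\im(a)$. So it is a map $c$ as in Lemma \ref{vanish}. It commutes with $\int$ in the second variable by Lemma \ref{multint}, and hence up to sign in the first by graded commutativity. Therefore it vanishes.
\end{proof}

\begin{proof}[Proof of \ref{r2}]
We construct a product on $\hat E:=\hat E_0$. For $u\in E^k(M)$ and $v\in E^l(M')$, let $P(u,v)$ be the set of maps $m\colon I^{-1}(u)\times I^{-1}(v)\to\hat E^{k+l}(M\times M')$ with
\begin{equation}\label{p1}
I\,m(x,y)=u\times v,\qquad R\,m(x,y)=Rx\times Ry,
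\end{equation}
\begin{equation}\label{p2}
\begin{split}
m(x+a\omega,y)&=m(x,y)+a(\omega\times Ry),\\
m(x,y+a\eta)&=m(x,y)+(-1)^ka(Rx\times\eta).
\end{split}
\end{equation}
The two rules (\ref{p2}) are compatible, because $\omega\times d\eta-(-1)^kd\omega\times\eta$ is exact. They depend only on $a\omega$ and $a\eta$, because $\ch$ is multiplicative. So the value of $m$ on one pair can be any class satisfying (\ref{p1}), and it determines $m$. Thus $P(u,v)$ is a non-empty torsor under $T^{k+l}(M\times M')$.

We define pull-backs, sums in either variable, and integration over a circle factor of $M$ or of $M'$ by
\begin{align*}
((f,g)^*m)(f^*x,g^*y)&:=(f\times g)^*m(x,y),\\
(m_1+m_2)(x_1+x_2,y)&:=m_1(x_1,y)+m_2(x_2,y),\\
(\textstyle\int_1m)(\int x,y)&:=(-1)^{\deg y}\textstyle\int m(x,y),\\
(\textstyle\int_2m)(x,\int y)&:=\textstyle\int m(x,y).
\end{align*}
Sums in the second variable are analogous, and in the third line the circle is first moved to the last position. By (\ref{p2}) these definitions do not depend on the chosen lifts. The operations commute with each other; for $\int_1$ and $\int_2$ this is Lemma \ref{fubini}. The functor $\coprod_{u,v}P(u,v)$ is homotopy invariant in $M$ and $M'$, because $E$ and $T$ are.

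The sets $P(0,v)$ and $P(u,0)$ have distinguished elements, given by $m(0,y)=0$ and $m(x,0)=0$, and the operations preserve them. For reduced classes $u,v$ on pointed $X,Y\in\cH$, let $\tilde P(u,v)\subseteq P(u,v)$ consist of the elements which restrict to the distinguished ones over $pt\times Y$ and $X\times pt$. The map $T(X\times Y)\to T(X)\times_{T(pt)}T(Y)$ is onto with kernel $\tilde T(X\wedge Y)$. So $\tilde P(u,v)$ is a non-empty torsor under $\tilde T^{k+l}(X\wedge Y)$. The maps $\int_1\circ\,q^*$ and $\int_2\circ\,q^*$ are equivariant for desuspension isomorphisms of these groups, so they are commuting bijections.

As in Proposition \ref{class}, $\tilde P$ therefore extends to a functor on $\cS\times\cS$ over $\bE\times\bE$. By Lemma \ref{kill} and (\ref{adapted}), every pair $(u,v)$ is pulled back from a pair of adapted spectra, over which the fibers are single points. Lemma \ref{rigid} gives a natural section $s$. It is additive in each variable, since two classes can be pulled back along the same map, which after suspension is a map of spaces. Evaluating on $M_+$ and $M'_+$, we put
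$$x\times y:=s(Ix,Iy)(x,y).$$
This product is natural and biadditive, and it satisfies (\ref{p1}) and (\ref{p2}). Moreover $\int(x\times y)=x\times\int y$. This holds by construction if $Iy\in\im(q^*)$, and both sides vanish if $y\in\im(p^*)$. In the same way $\int(x\times y)=(-1)^{\deg y}(\int x)\times y$ for a circle factor in the first variable.

Let $\hat1\in\hat E^0(pt)$ lift the unit, and consider the three defects
$$\hat1\times x-x,\qquad x\times y-(-1)^{kl}\,\mathrm{flip}^*(y\times x),\qquad (x\times y)\times z-x\times(y\times z).$$
By (\ref{p1}) they take values in $T$. They are natural and additive in each variable, and by (\ref{p2}) they vanish if one argument lies in $\im(a)$. By the last paragraph they commute with $\int$ up to sign in each variable. So they vanish by Lemma \ref{vanish} for $r=1,2,3$. Pull-back along the diagonal now gives the ring structure.
\end{proof}

\begin{proof}[Proof of \ref{r3}]
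Here $\Gamma=\{0,4,7\}$. Let $\hat H$ be the multiplicative smooth extension of $H\bbZ$, for instance the stratifold model of \cite{BKS}. Let $1,x,y$ be a basis of $H^*(Z)$ in degrees $0,4,7$. The free $\hat H^*(M)$-module on $1,x,y$, with $R$, $I$ and $a$ applied to the coefficients, is a smooth extension of $E_Z$. For $\theta\in\bbR/\bbZ$ we have $a(\theta)\in\hat H^1(pt)$, and we define a graded commutative $\hat H^*(M)$-algebra by
$$x^2=a(\theta)\,y,\qquad xy=y^2=0.$$
It is associative, because all triple products of $x$ and $y$ vanish. The class $a(\theta)$ is killed by $R$ and $I$, and it annihilates $\im(a)$. So we obtain a multiplicative smooth extension. On the point, $x$ is the only lift of $I(x)$, since $V^3=0$. An isomorphism therefore fixes $x$, and so it preserves $\theta$.
\end{proof}

\begin{proof}[Proof of \ref{r4}]
Let $x,y$ be the standard generators of $H^2(S^2\times S^2)$. The Euler class of $Z$ is $2xy$. By the Gysin sequence, the non-zero coefficient groups of $E:=E_Z$ are
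$$E^0=\bbZ,\quad E^2=\bbZ x\oplus\bbZ y,\quad E^4=(\bbZ/2)\,xy,\quad E^5\cong\bbZ^2,\quad E^7\cong\bbZ .$$
So $\Gamma=\{0,2,5,7\}$, and $(C_2)$ holds. Integration along the fiber is an isomorphism $H^5(Z)\to H^2(S^2\times S^2)$, both integrally and modulo $2$. Let $w\in E^5$ correspond to $y$; it is not divisible by $2$. Let $c\in H^3(Z;\bbZ/2)$ have fiber integral $1$. Then $w$ reduces to $cy$. Since $H^3(Z;\bbZ)=0$, the integral Bockstein of $c$ is $\beta c=xy$.

Let $b$ generate $H^1(\bbR P^2;\bbZ/2)$, and let $j\colon S^1\to\bbR P^2$ be the inclusion of $\bbR P^1$. The classes
$$\theta:=\beta b\times1\in\tilde E^2(\bbR P^2),\qquad \xi:=\beta(b\times c)\in\tilde E^5(\bbR P^2)$$
satisfy
$$\xi y=\beta(b\times cy)=\theta w,\qquad j^*\xi=e\,xy .$$

Suppose that $\hat E$ is a multiplicative smooth extension. Choose lifts $\hat x,\hat y,\hat w\in\hat E^*(pt)$, and $\hat e$ as in Lemma \ref{multint}. Since $y^2=0$ and $V^3=0$, we have $\hat y^2=0$. Since $\bbR P^2$ is rationally acyclic, every reduced class on it has exactly one flat lift which vanishes at the base point. Let $\hat\theta$ and $\hat\xi$ be these lifts of $\theta$ and $\xi$. The same uniqueness gives
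\begin{equation}\label{rel}
\hat\xi\,\hat y=\hat\theta\,\hat w.
\end{equation}

We restrict both sides to the circle. The classes $j^*\hat\xi$ and $\hat e\hat x\hat y$ are flat lifts of $e\,xy$ which vanish at the base point. They agree, because $\tilde T^5(S^1)$ is a quotient of $V^3=0$. So the left hand side of (\ref{rel}) restricts to $\hat e\hat x\hat y^2=0$.

By Theorem \ref{flat}, the flat theory in degree $2$ is $H^1(-\times Z;\bbR/\bbZ)=H^1(-;\bbR/\bbZ)$. On $\bbR P^2$ this group is $\bbZ/2$, generated by $\hat\theta$, and $j^*$ embeds it into $\bbR/\bbZ$. Hence $j^*\hat\theta=a(\frac12dt)$, and the right hand side of (\ref{rel}) restricts to $a(\frac12dt\wedge\ch(w))$. Up to sign, this is the non-zero element $\frac12w$ of $\tilde T^7(S^1)\cong V^5/E^5$, a contradiction.
\end{proof}

\begin{remark}
Up to sign, $w$ is the Massey product $\langle2x,y,y\rangle$. Products for $E_\infty$-ring spectra can be constructed if the forms take values in a commutative differential graded model of $E\wedge H\bbR$, see \cite{B}. The example shows that this model cannot in general be replaced by its cohomology $V$, even if one asks only for a ring-valued functor.
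\end{remark}

\section{Smooth extensions without integration}

The uniqueness theorem of \cite{BKS} assumes no integration. We finally examine how far this feature extends. The second part of the following theorem is modeled on the exotic additions on odd smooth $K$-theory found in \cite{BS}.

\begin{theorem}\label{noint}
\begin{enumerate}
\item If $\Gamma\subseteq\{n\}$, then any two smooth extensions of $E$ are isomorphic. The isomorphisms form a torsor under $\Hom(E^{n+1},E^n\otimes\bbR/\bbZ)$.
\item Let $E$ be a ring spectrum such that $E^n$ is finitely generated and infinite for some even $n<0$. Then $E$ has a smooth extension which is not isomorphic to $\hat E_0$.
\end{enumerate}
\end{theorem}

\begin{proof}
For the first part let $W$ be the base component of the $k$-th infinite loop space of $E$. The rational homotopy of $W\times W$ is concentrated in degree $k-n$. Hence
$$\tilde H^{k-1}(W\times W;V)=\tilde H^{k-n-1}(W\times W;V^n)=0.$$
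By Lemmas \ref{unstable} and \ref{rigid}, the reduced version of (\ref{diff}) has exactly one natural section on connected complexes, and it is additive. By Remark \ref{connected}, the isomorphisms in degree $k$ form a non-empty torsor under $\Hom(E^k,T^k(pt))$. The group $T^k(pt)=E^{k-1}\otimes\bbR/\bbZ$ vanishes unless $k=n+1$.

For the second part put $k:=-n-1$, an odd positive number. Choose $v\in E^n$ such that $\frac12\ch(v)\notin\ch(E^n)$. The pairing
$$c\colon E^k(M)\times E^k(M)\to T^k(M),\qquad c(u_1,u_2):=\tfrac12\ch(vu_1u_2),$$
is biadditive. It is symmetric, because it is antisymmetric and $2c=0$. Replacing the addition of $\hat E_0^k$ by $x+y+a(c(Ix,Iy))$ therefore gives another smooth extension. An isomorphism from $\hat E_0$ to it has the form $x\mapsto x+a(\phi(Ix))$ in degree $k$, for a natural map $\phi\colon E^k\to T^k$ with
$$\phi(u_1+u_2)-\phi(u_1)-\phi(u_2)=c(u_1,u_2).$$
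Take $M=S^k\times S^k$, and let $u_1,u_2$ be the suspensions of the unit, pulled back from the two factors. The classes $u_1$, $u_2$ and $u_1+u_2$ come from stable cohomotopy. So they are pulled back from $\Omega^\infty\Sigma^\infty S^k$, which has no rational homology in degree $2k$ because $k$ is odd. By Lemma \ref{unstable}, each term on the left has a representative whose component in $H^{2k}(M;V^n)=V^n$ is zero. Since $E^*(M)$ is free over $E^*$ on $1,u_1,u_2,u_1u_2$, this component lies in $\ch(E^n)$ for every element of $\ch(E^{k-1}(M))$. It follows that $\frac12\ch(v)\in\ch(E^n)$, a contradiction.
\end{proof}

In particular, the additive uniqueness statement of \cite{BKS} holds unchanged for ordinary cohomology with arbitrary coefficients and for stable cohomotopy. For a connective, rationally even ring spectrum with finitely generated homotopy groups, the smooth extension without integration is unique up to isomorphism if and only if $V$ is concentrated in degree zero.

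\end{document}
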